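\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\newcommand{\w}{\omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Metacyclic Frobenius groups of automorphisms:\\ short proofs of the bounds for class and exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 20D45, 17B40; Secondary 17B70, 20D15, 20F40}}

\begin{abstract}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$. A theorem of Khukhro, Makarenko and Shumyatsky says that if $C_G(H)$ is nilpotent of class $c$, then $G$ is nilpotent and its class is at most a function of $c$ and $|H|$. We give a short proof that does not use the classification of finite simple groups. Its Lie ring part is an induction on $c$, in which one lemma on commutators is applied twice to place the $c$th term of the lower central series of the fixed-point subring in a bounded term of the upper central series. The same authors' bound for the exponent of $G$ also receives a short elementary proof, by a calculation in a graded group algebra.
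\end{abstract}

\noindent\textbf{Keywords.} Frobenius group, fixed-point-free automorphism, graded Lie ring, nilpotency class, exponent

\section{Introduction}

Let $FH$ be a finite Frobenius group with cyclic kernel $F$ and complement $H$, acting by automorphisms on a finite group $G$ so that $C_G(F)=1$. No coprimeness assumption is made. The main theorem of Khukhro, Makarenko and Shumyatsky \cite[Theorem~5.8]{kms} asserts that if $C_G(H)$ is nilpotent of class $c$, then $G$ is nilpotent, with a bound for the class depending only on $c$ and $|H|$. For double Frobenius groups this had been a question of Mazurov, settled by Makarenko and Shumyatsky \cite{ms} after Khukhro's work \cite{kh08} on the case $c=1$. The other principal bound of that paper \cite[Theorem~3.4]{kms} is for the exponent of $G$, in terms of $|FH|$ and the exponent of $C_G(H)$.

Iusa \cite{iusa} showed that the bound for the class must involve $|H|$. The theorem has been extended to almost fixed-point-free kernels \cite{km}, where it serves as an ingredient, and to algebras of Lie type \cite{mak}, where the original proof is adapted step by step. We know of no substantially different proof in the literature.

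Here both theorems are proved in full by shorter arguments. Apart from basic algebra, the only result used without proof is Thompson's normal $p$-complement theorem, and the bound for the exponent does not need even this.

In \S\,2 we show that $G$ is nilpotent whenever $C_G(H)$ is (Theorem~\ref{t-nilp}). In \cite{kms} this rests on a solvability theorem of Belyaev and Hartley \cite{bh}, and thereby on the classification of finite simple groups. We observe that for a cyclic kernel the reduction in Thompson's work \cite{th59} on automorphisms of prime order can be used instead. The necessary facts about fixed points of $H$ are known from \cite{kh10,kms}; we derive them from two formulae for the trace map.

In \S\,3 we bound the exponent (Theorem~\ref{t-exp}) by bounding the nilpotency index of an augmentation ideal. This replaces the use in \cite{kms} of the classification, of Dade's theorem \cite{dade}, and of powerful $p$-groups. We also include a proof of the theorem of Kreknin \cite{kr} and Shalev \cite{sh}, which is all that the later sections need from \S\,3.

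The main simplification is in \S\,4. The Lie ring argument of \cite{kms} first replaces the hypothesis on $C_L(H)$ by a `selective nilpotency' condition on sequences of degrees. It then proves solvability, using estimates for common roots of polynomials modulo an integer, treats the metabelian case by induction on $|F|$, and finishes with P.~Hall's criterion. We keep the action of $H$ throughout. A computation made in \cite[Lemma~5.2]{kms} for one case of the metabelian problem turns out to have a general form, Lemma~\ref{l-key}, which makes all these steps unnecessary. It shows both that certain ideals have few homogeneous components and that any ideal with few components lies in a bounded term of the upper central series. The idea of producing such ideals by rearranging commutators, and of applying the Kreknin--Shalev theorem modulo their centralizers, is taken from \cite[\S\,4]{kms}.

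In \S\,5 we deduce the bound for the class, first for Lie rings (Theorem~\ref{t-lie}) and then for finite groups (Theorem~\ref{t-class}). One proof serves for the Lie rings of $p$-groups and for Lie algebras over any field, so \cite[Theorem~5.1]{kms} is recovered as well. We do not revisit the results of \cite{kms} on order, rank and non-cyclic kernels, or its further variants for Lie rings. A final example shows that the Lie ring theorem needs some restriction on the additive group, a point left open in \cite{kms}.

\medskip
Throughout, $F=\langle\f\rangle$ has order $n$ and $H$ has order $q$. Since $H$ acts faithfully on a subgroup of prime order of $F$, it is cyclic, say $H=\langle h\rangle$ with $h\f h^{-1}=\f^r$. The Frobenius condition means that
\begin{equation}\label{unit}
r^i-1\ \text{ is a unit of }\Z/n\Z\ \text{ for }0<i<q.
\end{equation}
If $1\ne F_1\le F$ and $1\ne H_1\le H$, then $F_1H_1$ is again a Frobenius group with cyclic kernel. Actions are by automorphisms and need not be faithful, and ``invariant'' means $FH$-invariant. A quantity is \emph{$(a,b,\dots)$-bounded} if it does not exceed some function of $a,b,\dots$ alone.

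\section{Fixed points of the complement}

The first lemma is classical; see \cite[\S\,10.1]{gor}.

\begin{lemma}\label{l-fpf}
Let $FH$ act on a finite group $G$ with $C_G(F)=1$. Then $C_{G/N}(F)=1$ for every invariant normal subgroup $N$, and $G$ has an invariant Sylow $p$-subgroup for every prime $p$.
\end{lemma}

\begin{proof}
The condition $C_G(F)=1$ says that the map $\theta(x)=x(x^{\f})^{-1}$ is injective, or equivalently surjective. Surjectivity passes to $G/N$.

If $P$ is a Sylow $p$-subgroup, then $P^{\f}=P^{\theta(x)}$ for some $x$, and $P^x$ is $\f$-invariant. If both $P$ and $P^x$ are $\f$-invariant, then $\theta(x)\in N_G(P)$, whence $x\in N_G(P)$ because $\theta$ permutes $N_G(P)$. Thus there is exactly one $F$-invariant Sylow $p$-subgroup. It is $H$-invariant since $H$ normalizes~$F$.
\end{proof}

Now let $FH$ act on an additive abelian group $V$ with $C_V(F)=0$. We say that $n$ is \emph{invertible} on $V$ if multiplication by $n$ is bijective. Two standard reductions will be used several times.

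\smallskip
(R1) Suppose that $V\ne0$ is a $p$-group, possibly infinite, and write $F=F_p\times F_{p'}$. Then $C_V(F_{p'})=0$, since a finite $p$-group acting on a non-zero abelian $p$-group has a non-zero fixed point. In particular $F_{p'}\neq 1$, and after replacing $F$ by $F_{p'}$ we may assume that $n$ is invertible on $V$.

\smallskip
(R2) Suppose that $n$ is invertible on $V$. Let $\w$ be a primitive complex $n$th root of unity and put $\Lambda=\Z[\w,1/n]$. Then $V\otimes_{\Z}\Z[\w]$ is a $\Lambda FH$-module. This extension commutes with taking fixed points, as $\Z[\w]$ is a free abelian group. If $V$ is a Lie ring, it also preserves the class and derived length of subrings.

\smallskip
Since $\prod_{a=1}^{n-1}(1-\w^a)=n$, the difference of two distinct powers of $\w$ is a unit of $\Lambda$. The idempotents $\frac1n\sum_j\w^{-aj}\f^j$ decompose any $\Lambda FH$-module $V$ as
\begin{equation}\label{eigen}
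V=\bigoplus_{a\in\Z/n\Z}V_a,\qquad V_a=\{v\mid v^{\f}=\w^av\}.
\end{equation}
Here $V_0=C_V(F)$ and $V_a^h=V_{ra}$. We write $\tr v=v+v^h+\dots+v^{h^{q-1}}$. Part (b) of the next lemma is a form of the Vandermonde argument of \cite[Lemma~5.3]{kms}.

\begin{lemma}\label{l-tr}
Let $FH$ act on an abelian group $V$ with $C_V(F)=0$.

{\rm (a)} We have $C_V(H)=\tr V$.

{\rm (b)} If $n$ is invertible on $V$, or $V$ is a $p$-group, then $V$ is a sum of $q$ subgroups of the form $C_V(H)^f$ with $f\in F$.
\end{lemma}

\begin{proof}
(a) Traces are fixed by $H$. Conversely, let $v\in C_V(H)$. The sum $\sum_{f\in F}v^f$ is fixed by $F$, so it is zero. All $H$-orbits on $F\setminus\{1\}$ are regular; if $X$ is a set of their representatives, then
$$v=-\sum_{f\ne1}v^f=\tr\Big(-\sum_{f\in X}v^f\Big).$$

(b) By (R1) we may assume that $n$ is invertible. We show that $V=\sum_{j=0}^{q-1}C_V(H)^{\f^j}$, which can be checked after the extension (R2). Let $x\in V_a$ with $a\ne0$. Since $x^{h^i}\in V_{r^ia}$,
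$$(\tr x)\prod_{i=1}^{q-1}\big(\f-\w^{r^ia}\big)=x\prod_{i=1}^{q-1}\big(\w^a-\w^{r^ia}\big).$$
The left side lies in the required sum, and the scalar on the right is a unit by \eqref{unit}.
\end{proof}

\begin{lemma}\label{l-cover}
Let $FH$ act on a finite group $G$ with $C_G(F)=1$, and let $N$ be a solvable invariant normal subgroup. Then $C_{G/N}(H)=C_G(H)N/N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-fpf} and induction on the derived length we may assume that $N$ is abelian. The kernel of $\tr$ on $N$ has order $|N:C_N(H)|$ by Lemma~\ref{l-tr}(a). It therefore coincides with its subgroup $\{w^{-1}w^h\mid w\in N\}$, which has the same order. Suppose that $g^h=gv$ with $v\in N$. Then $g=g^{h^q}=gvv^h\cdots v^{h^{q-1}}$, so $v$ has trivial trace. Hence $v=w^{-1}w^h$ for some $w\in N$, and $gw^{-1}\in C_G(H)$.
\end{proof}

We use Thompson's normal $p$-complement theorem \cite{th64} in the following form (see \cite[Chapters~6 and~7]{isaacs}). \emph{Let $P$ be a Sylow $p$-subgroup of a finite group $G$, where $p$ is odd. If $N_G(X)$ has a normal $p$-complement for every non-trivial characteristic subgroup $X$ of $P$, then so does $G$.}

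\begin{theorem}\label{t-nilp}
Let $FH$ act on a finite group $G$ with $C_G(F)=1$. If $C_G(H)$ is nilpotent, then so is $G$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample of least order, so that all proper invariant subgroups are nilpotent. Suppose that $G$ has no non-trivial nilpotent normal subgroup. Choose an invariant Sylow subgroup $P\ne1$ for an odd prime $p$. The normalizers of the non-trivial characteristic subgroups of $P$ are proper and invariant, hence nilpotent. By Thompson's theorem $G$ has a normal $p$-complement. This is proper and invariant, hence nilpotent, hence trivial. Then $G=P$, which is absurd.

Thus $G$ has an invariant normal elementary abelian $p$-subgroup $V\ne1$ for some prime $p$. By Lemmas~\ref{l-fpf} and~\ref{l-cover} and minimality, $G/V$ is nilpotent. Choose an invariant Sylow subgroup $Q$ that is not normal in $G$; its order is prime to $p$. As $VQ$ is normal in $G$, the subgroup $Q$ does not centralize $V$. So $U=Z(Q/C_Q(V))$ is a non-trivial abelian group of prime-power order acting faithfully on $V$. By Lemmas~\ref{l-fpf} and~\ref{l-tr}(b) we have $C_U(H)\ne1$. The elements of $C_U(H)$ lift to $C_Q(H)$ by Lemma~\ref{l-cover}, so they centralize $C_V(H)$, because $C_G(H)$ is nilpotent.

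Put $W=V\otimes_{\F_p}\overline{\F}_p$. Then $C_W(F)=0$, and $C_U(H)$ centralizes $C_W(H)$. The space $W$ is the direct sum of the non-zero common eigenspaces $W_\lambda$ of $U$, indexed by linear characters $\lambda$, and $FH$ permutes them. Fix one, and let $F_1$ and $H_1$ be its stabilizers in $F$ and $H$.

If $w\in W_\lambda$ is fixed by $F_1$, then the sum of its $F$-orbit is fixed by $F$ and has $\lambda$-component $w$. Hence $C_{W_\lambda}(F_1)=0$, and in particular $F_1\ne1$. It follows that $H_1$ fixes some non-zero $w\in W_\lambda$: if $H_1\ne1$, apply Lemma~\ref{l-tr}(b) to $F_1H_1$. The sum of the $H$-orbit of $w$ lies in $C_W(H)$ and has $\lambda$-component $w$. Since $C_U(H)$ fixes this sum, $\lambda$ is trivial on $C_U(H)$. This holds for every $W_\lambda$, so $C_U(H)$ acts trivially on $V$, a contradiction.
\end{proof}

\section{A bound for the exponent}

We first fix the Lie ring notation for the rest of the paper. Commutators are left-normed, and $[X,{}_kY]$ stands for $[X,Y,\dots,Y]$ with $k$ copies of $Y$. The terms of the derived, lower central and upper central series are $L^{(k)}$, $\gamma_k(L)$ and $Z_k(L)$, where $L^{(0)}=\gamma_1(L)=L$.

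A grading is a decomposition $L=\bigoplus_aL_a$ with $[L_a,L_b]\subseteq L_{a+b}$. Elements of $L_a$ are \emph{homogeneous of degree $a$}. An additive subgroup $K$ is \emph{homogeneous} if it is the sum of the $K_a=K\cap L_a$, and then its \emph{support} is $\{a\mid K_a\ne0\}$. For a Lie $\Lambda$-algebra on which $FH$ acts, \eqref{eigen} is a grading.

The next lemma is Shalev's version \cite{sh} of Kreknin's theorem \cite{kr}, and the argument is Kreknin's.

\begin{lemma}\label{l-kr}
If a $(\Z/n\Z)$-graded Lie ring $L$ with $L_0=0$ has $d$ non-zero components, then $L^{(2^d-1)}=0$.
\end{lemma}

\begin{proof}
Represent the support by integers $0<a_1<\dots<a_d<n$. For a homogeneous subring $K$, let $K[j]$ be the subring generated by the $K_{a_i}$ with $i>j$. Since $L[d]=0$, it suffices to prove that $K^{(2^j-1)}\subseteq K[j]$ for all $K$. We use induction on $j$, the case $j=0$ being trivial.

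Let $N$ be the derived subring of $K[j-1]$. Then $N_{a_j}$ is spanned by commutators $[y,x]$ with $x\in K_{a_i}$, $i\ge j$, and $y\in K_{a_j-a_i}$. If $i=j$, then $y=0$. If $i>j$, then $a_j<n+a_j-a_i<n$, so both $x$ and $y$ lie in $K[j]$. Hence $N_{a_j}\subseteq K[j]$, and so $N[j-1]\subseteq K[j]$. The induction hypothesis, applied to $K$ and then to $N$, gives
$$K^{(2^j-1)}\subseteq N^{(2^{j-1}-1)}\subseteq N[j-1]\subseteq K[j].$$
\end{proof}

An associative algebra is regarded as a Lie algebra under $[x,y]=xy-yx$.

\begin{lemma}\label{l-ass}
Let $R=\bigoplus_{i\ge0}R_i$ be a graded associative algebra over a field, generated by $1$ and $R_1$, where $\dim R_1\le d$. Let $M$ be a homogeneous Lie subalgebra with $R_1\subseteq M\subseteq\bigoplus_{i\ge1}R_i$ and $M^{(k)}=0$. Suppose that every $M^{(j)}\cap R_i$ is spanned by elements $x$ with $x^e=0$. Then $R_m=0$ for some $(d,e,k)$-bounded $m$.
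\end{lemma}

\begin{proof}
Each $J_j=M^{(j)}R$ is a two-sided ideal, because $[R_1,M^{(j)}]\subseteq M^{(j)}$. We have $R_1\subseteq J_0$ and $J_k=0$. So it is enough to show that $R_m\subseteq J_j$ implies $R_{mt}\subseteq J_{j+1}$ for $t=emd^m$.

Put $W_i=M^{(j)}\cap R_i$ and $W=W_1+\dots+W_m$. For $s\ge m$ we have
$$R_s=R_mR_{s-m}\subseteq\sum_{i=1}^mW_iR_{s-i}.$$
Applying this $t$ times gives $R_{mt}\subseteq W^tR$. The space $W$ has a basis of at most $md^m$ elements with $x^e=0$, and these commute modulo $J_{j+1}$. In a product of $t$ of them, one occurs at least $e$ times. Hence $W^t\subseteq J_{j+1}$.
\end{proof}

We apply this to the graded group algebra, whose connection with dimension subgroups goes back to Jennings \cite{jen} and Quillen \cite{qui}. Only the elementary part of that connection is needed.

\begin{theorem}\label{t-exp}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$. If $C_G(F)=1$ and $C_G(H)$ has exponent $e$, then $G$ has $(e,|FH|)$-bounded exponent.
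\end{theorem}

\begin{proof}
It suffices to find an $(e,|FH|)$-bounded $m$ such that every element $x$ of prime-power order has order at most $m$, for then the exponent divides $m!$. By Lemma~\ref{l-fpf}, after conjugation $x$ lies in an invariant Sylow $p$-subgroup. Its $FH$-orbit then generates an invariant $p$-subgroup $P$ with at most $|FH|$ generators.

Let $\Delta$ be the augmentation ideal of $\F_pP$, and put $R_i=\Delta^i/\Delta^{i+1}$, $R=\bigoplus_{i\ge0} R_i$ and $D_i=P\cap(1+\Delta^i)$ for $i\ge1$. The $D_i$ are invariant normal subgroups of $P$. For $g,g'\in P$,
\begin{align*}
gg'-1&=(g-1)+(g'-1)+(g-1)(g'-1),\\
g^{-1}g'^{-1}gg'-1&=g^{-1}g'^{-1}\big((g-1)(g'-1)-(g'-1)(g-1)\big).
\end{align*}
By the first identity, $g\mapsto g-1+\Delta^{i+1}$ identifies $D_i/D_{i+1}$ with an $FH$-submodule $M_i$ of $R_i$, and $M_1=R_1$ has dimension at most $|FH|$. By the second, $M=\bigoplus_{i\ge1} M_i$ is a Lie subalgebra. Lemma~\ref{l-fpf} gives $C_M(F)=0$, so $M^{(2^n)}=0$ by (R1), (R2) and Lemma~\ref{l-kr}.

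Each $M^{(j)}\cap R_i$ has the form $N/D_{i+1}$ for an invariant subgroup $N$. By Lemmas~\ref{l-tr}(b) and~\ref{l-cover} it is spanned by images of elements $g\in C_N(H)^f$, $f\in F$. Such a $g$ has order $p^s\le e$, and $(g-1)^{p^s}=0$.

Lemma~\ref{l-ass} now gives $\Delta^m=\Delta^{m+1}$ for an $(e,|FH|)$-bounded $m$. As $P$ is a finite $p$-group, $\Delta$ is nilpotent, so $\Delta^m=0$. Then $(x-1)^m=0$ is a linear dependence among the group elements $1,x,\dots,x^m$. They cannot all be distinct, so $x$ has order at most $m$.
\end{proof}

\section{Cyclically graded Lie rings and ideals with few components}

In this section $L$ is a Lie algebra over $\Lambda=\Z[\w,1/n]$ on which $FH$ acts $\Lambda$-linearly, with
$$C_L(F)=0\qquad\text{and}\qquad\gamma_{c+1}(C_L(H))=0$$
for some $c\ge1$. It is graded by \eqref{eigen}, and $L_0=0$. We put $m=qc$. Commutators will be rearranged by means of the Jacobi identity
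\begin{equation}\label{swap}
[y,\dots,x,x',\dots]=[y,\dots,x',x,\dots]+[y,\dots,[x,x'],\dots].
\end{equation}

\begin{notation}
For $S\subseteq\Z/n\Z$ let $L_S=\bigoplus_{a\in S}L_a$. This submodule is invariant if $S$ is \emph{$r$-stable}, that is, closed under multiplication by $r$. Let $\Sigma_kS$ be the set of sums of $k$ not necessarily distinct elements of $S$, and put
$$S^*=\{a\in\Z/n\Z\mid (r^i-1)a\in\Sigma_cS-\Sigma_cS\ \text{ for some }0<i<q\}.$$
\end{notation}

If $S$ is $r$-stable, then so is $S^*$. Moreover, \eqref{unit} shows that
\begin{equation}\label{star}
|S^*|\le q|S|^{2c},\qquad\text{and}\qquad S^*=S\ \text{ if $S$ is a subgroup}.
\end{equation}

\begin{lemma}\label{l-key}
Let $V$ be an invariant submodule contained in $L_S$, and let $y\in L_a$ with $a\notin S^*$.

{\rm (a)} We have $[y,{}_c\,C_V(H)^f]=0$ for every $f\in F$.

{\rm (b)} For $v_1,\dots,v_m\in V$, the commutator $[y,v_1,\dots,v_m]$ is a sum of commutators $[y,w_1,\dots,w_{m-1}]$ in each of which some $w_i$ lies in $[V,V]$.
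\end{lemma}

\begin{proof}
(a) Let $z_1,\dots,z_c\in C_V(H)$. Since $\tr y\in C_L(H)$,
$$\sum_{i=0}^{q-1}[y^{h^i},z_1,\dots,z_c]=0.$$
The components of the $i$th summand have degrees in $r^ia+\Sigma_cS$. For $i\ne0$ this set is disjoint from $a+\Sigma_cS$, because $a\notin S^*$. Hence $[y,z_1,\dots,z_c]=0$. Now apply $f$, which multiplies $y$ by a unit.

(b) By Lemma~\ref{l-tr}(b) and linearity we may assume that each $v_i$ lies in one of $q$ given conjugates $C_V(H)^f$. Then some $c$ of the $v_i$ lie in the same conjugate. Use \eqref{swap} to move them to the positions just after $y$. The rearranged commutator vanishes by (a), and the additional terms have the stated form.
\end{proof}

The first application of this lemma uses the inequality in \eqref{star}.

\begin{lemma}\label{l-few}
Let $S$ be $r$-stable, and let $u$ be a homogeneous element such that $[u,L_b]=0$ for all $b\notin S$. Then the ideal generated by $u$ has support of $(|S|,c,q)$-bounded size.
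\end{lemma}

\begin{proof}
Let $u\in L_a$. The ideal is spanned by the commutators $[u,x_1,\dots,x_k]$ with $k\ge0$ and homogeneous $x_i$. It is therefore spanned by those which are not linear combinations of such commutators with smaller $k$. Consider one of these.

Every $x_i$ lies in $L_S$. Indeed, \eqref{swap} moves $x_i$ next to $u$ at the cost of shorter commutators, and if $x_i\notin L_S$ the result is zero. If $k\ge m$, then the degree of $y=[u,x_1,\dots,x_{k-m}]$ lies in $S^*$, since otherwise Lemma~\ref{l-key}(b) with $V=L_S$ would shorten our commutator. So the support is contained in
$$(S^*+\Sigma_mS)\ \cup\ \bigcup_{k<m}(a+\Sigma_kS),$$
and the size of this set is $(|S|,c,q)$-bounded.
\end{proof}

The second application uses the statement about subgroups in \eqref{star}.

\begin{lemma}\label{l-central}
A homogeneous ideal $T$ of $L$ with at most $d$ non-zero components lies in $Z_N(L)$ for some $(d,c,q)$-bounded $N$.
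\end{lemma}

\begin{proof}
Let $E$ be the support of $T$. Then $[T,L_b]=0$ unless $b\in E-E$, a set of at most $d^2$ elements. Put $t=d^2(d+m)$. We claim that for every invariant ideal $K$,
\begin{equation}\label{step}
[T,{}_tK]\subseteq[T,[K,K]].
\end{equation}

Consider $[y,x_1,\dots,x_t]$ with $y\in T_a$ and homogeneous $x_i\in K$. We may assume that the degrees of the $x_i$ lie in $E-E$, so that some degree $b$ occurs at least $d+m$ times. By \eqref{swap} the $x_i$ may be permuted modulo the ideal $[T,[K,K]]$. So assume that $x_1,\dots,x_{d+m}\in K_b$, and let $B$ be the subgroup of $\Z/n\Z$ generated by $b$. It is $r$-stable, and $B^*=B$.

If $a\notin B$, then $[y,x_1,\dots,x_m]\in[T,[K,K]]$ by Lemma~\ref{l-key}(b) with $V=K\cap L_B$. If $a\in B$, then the $d+1$ degrees $a,a+b,\dots,a+db$ either are distinct or exhaust $B$, which contains $0$. In both cases one of them is outside $E$, and so $[y,x_1,\dots,x_d]=0$. This proves \eqref{step}.

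With the same $t$, the inclusion \eqref{step} holds for every homogeneous ideal $I\subseteq T$ in place of $T$. By induction on $j$ we obtain $[I,{}_{t^j}L]\subseteq[I,L^{(j)}]$ for all such $I$, because
$$[I,{}_{t^{j+1}}L]\subseteq[I,{}_tL^{(j)}]\subseteq[I,L^{(j+1)}].$$
Finally, $C_L(T)$ is a homogeneous ideal, and $L/C_L(T)$ has at most $d^2$ non-zero components. By Lemma~\ref{l-kr} we have $[T,L^{(j)}]=0$ for $j=2^{d^2}$. So we can take $N=t^j$.
\end{proof}

\section{A bound for the nilpotency class}

\subsubsection*{Lie rings and algebras}

The additive group of a Lie algebra over any field satisfies one of the two alternatives in the following theorem.

\begin{theorem}\label{t-lie}
Let a Frobenius group $FH$, with cyclic kernel $F$ of order $n$ and complement $H$ of order $q$, act on a Lie ring $L$. Assume that $n$ is invertible on $L$ or that the additive group of $L$ is a $p$-group. If $C_L(F)=0$ and $C_L(H)$ is nilpotent of class at most $c$, then $L$ is nilpotent and its class is $(c,q)$-bounded.
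\end{theorem}

\begin{proof}
By (R1) and (R2) we may assume that $L$ is a Lie $\Lambda$-algebra. Put $C=C_L(H)$ and use induction on $c$. If $c=0$, then $L=0$ by Lemma~\ref{l-tr}(b). Let $c\ge1$, so that \S\,4 applies.

By Lemma~\ref{l-tr}(a), $\gamma_c(C)$ is spanned by elements $u=[z_1,\dots,z_c]$, where $z_i=\tr x_i$ with $x_i\in L_{a_i}$. Fix such an element. The set $S$ of all the $r^ja_i$ is $r$-stable and has at most $qc$ elements, and $z_i\in C_{L_S}(H)$. Let $y\in L_b$ with $b\notin S^*$. By the Jacobi identity, $[y,u]$ is a linear combination of commutators $[y,z_{i_1},\dots,z_{i_c}]$, so $[y,u]=0$ by Lemma~\ref{l-key}(a). Being homogeneous, $y$ commutes with each homogeneous component of $u$.

Apply Lemma~\ref{l-few} to each of these components and the $r$-stable set $S^*$, whose size is $(c,q)$-bounded by \eqref{star}. Then apply Lemma~\ref{l-central} to the ideals they generate. We obtain
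$$\gamma_c(C)\subseteq Z_N(L)$$
for a $(c,q)$-bounded $N$.

The graded quotient $\bar L=L/Z_N(L)$ has $C_{\bar L}(F)=\bar L_0=0$. By Lemma~\ref{l-tr}(a), $C_{\bar L}(H)=\tr\bar L$ is the image of $C$, so it has class at most $c-1$. By induction $\bar L$ is nilpotent of $(c,q)$-bounded class, and hence so is $L$.
\end{proof}

\subsubsection*{Finite groups}

We can now complete the proof of the main theorem.

\begin{theorem}\label{t-class}
Let a Frobenius group $FH$, with cyclic kernel $F$ and complement $H$ of order $q$, act on a finite group $G$. If $C_G(F)=1$ and $C_G(H)$ is nilpotent of class $c$, then $G$ is nilpotent and its class is $(c,q)$-bounded.
\end{theorem}

\begin{proof}
By Theorem~\ref{t-nilp}, $G$ is the direct product of its Sylow subgroups, so we may assume that it is a $p$-group. The group $FH$ acts on the associated Lie ring $L=\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$, which has the same class as $G$ and whose additive group is a $p$-group. By Lemma~\ref{l-fpf} we have $C_L(F)=0$. By Lemma~\ref{l-cover}, $C_L(H)$ is the sum of the images of the subgroups $C_G(H)\cap\gamma_i(G)$ in the corresponding factors. The bracket of $L$ is induced by group commutation, so $C_L(H)$ has class at most $c$. Now Theorem~\ref{t-lie} applies.
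\end{proof}

\subsubsection*{An example}

After \cite[Theorem~5.6]{kms} the question is raised whether the Lie ring theorem needs any condition on the additive group. The following example shows that it does.

\begin{example}
Let $A=\Z[\rho]$, where $\rho$ is a primitive complex cube root of unity, and let $\varepsilon\colon A\to\F_3$ be the ring homomorphism with $\varepsilon(\rho)=1$. Let $T=\F_{81}$, and choose $\zeta,\eta\in T$ of multiplicative orders $5$ and $16$, so that $\zeta^9=\zeta^{-1}$ and $\eta^9=-\eta$. Make $L=A\oplus T$ a Lie ring by
$$[A,A]=[T,T]=0,\qquad[t,z]=\varepsilon(z)\eta t\quad(t\in T,\ z\in A).$$
The maps
$$(z,t)^{\f}=(\rho z,\zeta t),\qquad(z,t)^h=(-\bar z,t^9)$$
are automorphisms of orders $15$ and $2$, and $h$ inverts $\f$. They generate a Frobenius group $FH$ with $C_L(F)=0$. If $z=-\bar z$, then $\varepsilon(z)=-\varepsilon(z)$ and so $\varepsilon(z)=0$. Hence $C_L(H)$ is abelian. But $[T,A]=T$, so $L$ is not nilpotent.
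\end{example}

\begin{thebibliography}{99}

\bibitem{bh} V.~V. Belyaev and B. Hartley, Centralizers of finite nilpotent subgroups in locally finite groups, \emph{Algebra and Logic} \textbf{35} (1996), 217--228.

\bibitem{dade} E.~C. Dade, Carter subgroups and Fitting heights of finite solvable groups, \emph{Illinois J. Math.} \textbf{13} (1969), 449--514.

\bibitem{gor} D. Gorenstein, \emph{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{isaacs} I.~M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{iusa} V. Iusa, On the nilpotency class of finite groups with a Frobenius group of automorphisms, arXiv:1806.05529.

\bibitem{jen} S.~A. Jennings, The structure of the group ring of a $p$-group over a modular field, \emph{Trans. Amer. Math. Soc.} \textbf{50} (1941), 175--185.

\bibitem{kh08} E.~I. Khukhro, Graded Lie rings with many commuting components and an application to 2-Frobenius groups, \emph{Bull. London Math. Soc.} \textbf{40} (2008), 907--912.

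\bibitem{kh10} E.~I. Khukhro, Fixed points of the complements of Frobenius groups of automorphisms, \emph{Siberian Math. J.} \textbf{51} (2010), 552--556.

\bibitem{km} E.~I. Khukhro and N.~Yu. Makarenko, Finite groups and Lie rings with a metacyclic Frobenius group of automorphisms, arXiv:1301.3409.

\bibitem{kms} E.~I. Khukhro, N.~Yu. Makarenko and P. Shumyatsky, Frobenius groups of automorphisms and their fixed points, \emph{Forum Math.} \textbf{26} (2014), 73--112. Statements are numbered here as in arXiv:1010.0343.

\bibitem{kr} V.~A. Kreknin, The solubility of Lie algebras with regular automorphisms of finite period, \emph{Dokl. Akad. Nauk SSSR} \textbf{150} (1963), 467--469.

\bibitem{mak} N.~Yu. Makarenko, Nilpotency of Lie type algebras with metacyclic Frobenius groups of automorphisms, arXiv:2111.14649.

\bibitem{ms} N.~Yu. Makarenko and P. Shumyatsky, Frobenius groups as groups of automorphisms, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 3425--3436.

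\bibitem{qui} D. Quillen, On the associated graded ring of a group ring, \emph{J. Algebra} \textbf{10} (1968), 411--418.

\bibitem{sh} A. Shalev, Automorphisms of finite groups of bounded rank, \emph{Israel J. Math.} \textbf{82} (1993), 395--404.

\bibitem{th59} J.~G. Thompson, Finite groups with fixed-point-free automorphisms of prime order, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 578--581.

\bibitem{th64} J.~G. Thompson, Normal $p$-complements for finite groups, \emph{J. Algebra} \textbf{1} (1964), 43--46.

\end{thebibliography}

\end{document}
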